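\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Lab}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\LC}{\textsf{LabelCover}}
\newcommand{\ShC}{\textsf{MinShC}}
\newcommand{\TC}{\textsf{MinTC}}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{A Short Proof that Shortcuts and Transitive-Closure Spanners\\ Are Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
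We revisit the bicriteria approximation of shortcuts and transitive-closure spanners (TC spanners), where an algorithm may exceed both the target diameter $d$ and the target size $s$. Chalermsook, Jiang, Mukhopadhyay and Nanongkai proved that the Projection Games Conjecture (PGC) excludes a polynomial-time $(n^\epsilon,n^\epsilon)$-approximation for either problem, for some constant $\epsilon>0$. Their theorem holds even when $s=\Omega(m^{1+\epsilon})$ and $d=\Omega(n^\epsilon)$, where $n$ and $m$ count vertices and edges.

We give a short, self-contained proof of the full theorem. We first link copies of the standard Label Cover graph along a Behrend-type set of directions, which creates a gap in both diameter and size. We then apply a product that, on any layered graph with few layers, multiplies the optimal shortcut size by an almost exactly known factor and the number of edges by a much smaller one. The proof needs no intermediate problem and quotes no earlier construction.
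\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a directed graph with $n$ vertices and $m$ edges. A set $F$ of new edges is a \emph{$d$-shortcut} of $G$ when
\begin{enumerate}
\item[(i)] adding $F$ creates no new reachable pair, and
\item[(ii)] once $F$ is added, every reachable pair is at distance at most $d$.
\end{enumerate}
Shortcuts go back to Thorup~\cite{Tho92}. They are used in parallel reachability algorithms, where they limit the number of rounds of a breadth-first search~\cite{Fin18}. Hesse~\cite{Hes03} showed that some graphs have no good shortcut. Chalermsook, Jiang, Mukhopadhyay and Nanongkai~\cite{CJMN25} showed that, under PGC, a good shortcut is hard to find even approximately when one exists. Their reduction is intricate, which raises the following question:
\begin{center}\itshape
Is there a short and direct proof that shortcuts are hard to approximate?
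\end{center}

\para{Formalizing approximation.}
An \emph{$(\alpha_D,\alpha_S)$-approximation algorithm} receives $G$, $d$ and $s$, with the promise that some $d$-shortcut has at most $s$ edges. It must return an $(\alpha_Dd)$-shortcut with at most $\alpha_Ss$ edges.

\para{Connection to TC spanners.}
A TC spanner has the same purpose as a shortcut, but it pays for all the edges that it uses, including those of $G$. The two optima differ by at most $m$. A gap for shortcuts therefore carries over to TC spanners when $s\ge m$.

\para{Existing works (upper bounds).}
Kogan and Parter~\cite{KP22} compute an $\widetilde O(n^{1/3})$-shortcut with $\widetilde O(n)$ edges in any graph. The directed spanner algorithm of Berman et al.~\cite{BBMRY13} gives a $(1,O(\sqrt n\log n))$-approximation for TC spanners. Building on both, \cite{CJMN25} obtain an $(n^{\gamma_D},n^{\gamma_S})$-approximation when $s\ge n$ and $3\gamma_D+2\gamma_S>1$. We do not revisit these algorithms.

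\para{Existing works (lower bounds).}
Reductions from Label Cover to spanner problems were developed by Kortsarz~\cite{Kor01} and by Elkin and Peleg~\cite{EP07}. For $\alpha_D=1$, hardness was proved for TC spanners by Bhattacharyya et al.~\cite{BGJRW12} and for shortcuts by Dinitz, Koranteng and Nazari~\cite{DKN25}. The closest work to ours is~\cite{CJMN25}, which contains the only earlier proof we know of that allows both $\alpha_D$ and $\alpha_S$ to be polynomial.

\para{Our results.}
We give a new proof of the main theorem of~\cite{CJMN25}, with the same hypothesis and the same restrictions on the input (see Theorem~\ref{thm:main}).

\begin{theorem}[\cite{CJMN25}; informal]
If PGC holds, then for some constant $\epsilon>0$ neither shortcuts nor TC spanners have a polynomial-time $(n^\epsilon,n^\epsilon)$-approximation.
\end{theorem}

The largest saving comes from Lemma~\ref{lem:product}. It moves a gap from small $s$ to large $s$, and it does so for an arbitrary layered graph with few layers, without reference to Label Cover.

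\para{Related work.}
Our tools come from extremal lower bounds. The direction set is a variant of Behrend's construction~\cite{Beh46}. Sets of this kind were used to force unique paths by Hesse~\cite{Hes03} and by Abboud and Bodwin~\cite{AB17}, among others. Moving two coordinates in turn is the \emph{alternation product} of the same two papers; see also~\cite{HP21,LVWX22}. Placing gadgets at the vertices of a unique-path graph appears in~\cite{AB17} and, with Label Cover gadgets, in~\cite{CJMN25}. We prove every fact that we use about these objects.

\section{Preliminaries}\label{sec:prelim}

\para{Graph terminology.}
For a digraph $G$, let $G^T$ be the set of pairs $(p,q)$ of distinct vertices such that $p$ reaches $q$. The \emph{diameter} of $G$ is the largest distance between the ends of such a pair. A digraph is \emph{layered} if its vertices are partitioned into layers $0,1,2,\dots$ and each edge goes from one layer to the next.

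\subsection{Shortcut and TC spanner}

\begin{definition}[Shortcut and TC spanner]
A \emph{$d$-shortcut} of $G$ is a set $F\subseteq G^T\setminus E(G)$ such that $G\cup F$ has diameter at most $d$. We write $\opt_d(G)$ for the least size of a $d$-shortcut. A \emph{$d$-TC spanner} of $G$ is a set $H\subseteq G^T$ that joins every pair in $G^T$ by a path with at most $d$ edges.
\end{definition}

If $F$ is a $d$-shortcut, then $E(G)\cup F$ is a $d$-TC spanner. If $H$ is a $d$-TC spanner, then $H\setminus E(G)$ is a $d$-shortcut.

Whenever we consider a shortcut $F$, we fix for each of its edges a path of $G$ with the same ends, called its \emph{expansion}. This path has at least two edges. The expansion of a path of $G\cup F$ is obtained by expanding each of its edges that lies in $F$.

\begin{definition}[$(\alpha_D,\alpha_S)$-\ShC{} and $(\alpha_D,\alpha_S)$-\TC]
An input to \ShC{} is a triple $(G,d,s)$ with $\opt_d(G)\le s$. A valid output is an $(\alpha_Dd)$-shortcut with at most $\alpha_Ss$ edges. The problem \TC{} has TC spanners in place of shortcuts, in both the promise and the output.
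\end{definition}

\subsection{Label cover and PGC}

\begin{definition}[\LC]
An instance $\I=(A,B,E,\Lab,(\pi_e)_{e\in E})$ consists of a regular bipartite graph with sides $|A|=|B|$ and edge set $E\subseteq A\times B$, a label set $\Lab$, and a nonempty relation $\pi_e\subseteq\Lab\times\Lab$ for each $e\in E$. We call the elements of $U=A\cup B$ \emph{variables} and those of $E$ \emph{constraints}. A labeling $\psi:U\to\Lab$ \emph{covers} $e=(u,v)$ if $(\psi(u),\psi(v))\in\pi_e$. The largest fraction of constraints covered by one labeling is $\val(\I)$.
\end{definition}

The \emph{size} $N$ of $\I$ is the length of its explicit description. In particular, $|U|$, $|E|$, $|\Lab|$ and $\sum_e|\pi_e|$ are all at most $N$. We assume the weak form of Moshkovitz's conjecture~\cite{Mos15} that is used in~\cite{CJMN25}.

\begin{conjecture}[PGC, weak form]\label{con:pgc}
For some constant $0<\gamma\le1$, no polynomial-time algorithm distinguishes instances with $\val(\I)=1$ from instances with $\val(\I)\le N^{-\gamma}$.
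\end{conjecture}

A \emph{multilabeling} gives each variable $v$ a list $\psi(v)\subseteq\Lab$. It covers $e=(u,v)$ if $\psi(u)\times\psi(v)$ meets $\pi_e$. The following rounding argument is standard (compare~\cite{Kor01,CJMN25}).

\begin{lemma}\label{lem:round}
For every $T\ge1$, a multilabeling with average list size $\lambda$ covers at most a $T^2\val(\I)+2\lambda/T$ fraction of the constraints.
\end{lemma}

\begin{proof}
At most a $\lambda/T$ fraction of the variables have lists longer than $T$. By regularity, they appear in at most a $2\lambda/T$ fraction of the constraints. Now choose a uniformly random label from each nonempty list, independently, and label the other variables arbitrarily. Each remaining covered constraint stays covered with probability at least $T^{-2}$. Hence these constraints form at most a $T^2\val(\I)$ fraction of $E$.
\end{proof}

\subsection{Main Result}

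The formal statement is as follows.

\begin{theorem}[Lower bound \cite{CJMN25}]\label{thm:main}
Assume Conjecture~\ref{con:pgc}. For some constant $\epsilon>0$, neither $(n^\epsilon,n^\epsilon)$-\ShC{} nor $(n^\epsilon,n^\epsilon)$-\TC{} has a polynomial-time algorithm, even on inputs with $s\ge m^{1+\epsilon}$ and $d\ge n^\epsilon$.
\end{theorem}

Our reduction is deterministic, so the theorem applies to randomized algorithms whenever the conjecture does. The hard inputs are layered graphs and also satisfy $s\ge n$.

\section{Overview of Techniques}\label{sec:overview}

The standard reduction from \LC{} builds a graph that we call a \emph{block}. It has one path of length $\rho$, a \emph{lane}, for each variable and label, and choosing a label corresponds to skipping its lane. As explained in~\cite{CJMN25}, one block falls short in two ways: shortcuts reduce its diameter by only a constant factor in the completeness case, and its optimal shortcut is smaller than its edge set. We follow that paper in attacking both problems with unique paths. Our simplifications rest on taking $\rho$ to be a tiny power of $N$, so that the \LC{} gap absorbs the losses of very crude counting.

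\para{Creating a diameter gap (Section~\ref{sec:small}).}
We arrange blocks in $\rho$ stages and give each constraint $e=(u,v)$ its own direction $w_e$. A link for $e$ leaves a block at $v$, moves in direction $w_e$, and enters a block of the next stage at $u$. A path whose ends lie on a line of direction $w_e$ must follow that line, so it crosses $\rho$ blocks from $u$ to $v$. A perfect labeling gives diameter $O(\rho)$. Conversely, a path with fewer than $\rho^2$ edges must shorten both of its lanes in some block, and this covers $e$ in that block. We simply charge each shortcut edge for all the lanes it touches.

\para{Making the optimum large (Section~\ref{sec:large}).}
The directions form a set $D$ in a finite abelian group $\Gamma$. We attach two coordinates from $\Gamma$ to every vertex and let successive edges move them in turn by elements of $D$. This multiplies the number of edges by $|\Gamma|^2|D|$. The new graph contains $|\Gamma|^2|D|^2$ copies of the old one, and no two of them can share a shortcut edge. On the other hand, any old shortcut can be lifted by buying all of the at most $|\Gamma|^4$ reachable pairs above each of its edges. In high dimension $D$ is nearly as large as $\Gamma$, so these two bounds nearly agree. The optimum thus grows by about $|\Gamma|^4$, while the edge set grows by at most $|\Gamma|^3$.

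\para{Comparison with the original proof.}
The proof in~\cite{CJMN25} passes through a gap version of a Steiner shortcut problem, and composes it twice with a modified Huang--Pettie graph~\cite{HP21}. It needs a compatible indexing of the edges of that graph, auxiliary vertices to handle noncritical pairs, and, in both compositions, a step that cuts shortcut edges into pieces. None of these appears here. Lifting to all reachable pairs handles the noncritical ones, linking blocks by constraints replaces the indexing, and charging for all touched lanes replaces the cutting.

\section{Lower Bounds}\label{sec:lower}

Section~\ref{sec:dir} constructs the directions. Section~\ref{sec:small} creates the gap with a small budget $s$. Section~\ref{sec:large} enlarges the budget and proves Theorem~\ref{thm:main}. Throughout, $k\ge1$ and $\rho\ge8$ are integers to be chosen later, and
\[
L=\rho^3,\qquad r=L^k .
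\]
Note that $r\ge kL$ and $r\ge8\rho^2$.

\subsection{A Dense Set of Directions}\label{sec:dir}

Let
\[
\Gamma=(\Z_{Lr})^k\times\Z_{r^3},\qquad
D=\bigl\{(a,\|a\|^2): a\in\{0,\dots,r-1\}^k\bigr\}\subseteq\Gamma ,
\]
where $\|\cdot\|$ is the Euclidean norm. Then $|D|=r^k$ and $|\Gamma|=r^{k+4}$.

\begin{lemma}[after Behrend \cite{Beh46}]\label{lem:dir}
Let $t\le L$ and $w,w_1,\dots,w_t\in D$. If $w_1+\dots+w_t=tw$ in $\Gamma$, then every $w_j$ equals $w$.
\end{lemma}

\begin{proof}
Write $w=(a,\|a\|^2)$ and $w_j=(a_j,\|a_j\|^2)$. Computed over the integers, both sides have their first $k$ coordinates in $[0,Lr)$ and their last coordinate in $[0,Lkr^2)\subseteq[0,r^3)$. So the equation holds over the integers, and
\[
\sum_j\|a_j-a\|^2=\sum_j\|a_j\|^2-2\Bigl\langle\sum_ja_j,\,a\Bigr\rangle+t\|a\|^2=(t-2t+t)\|a\|^2=0.\qedhere
\]
\end{proof}

\subsection{Lower Bound when \texorpdfstring{$s$}{s} is Small}\label{sec:small}

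The goal of this subsection is the following gap reduction.

\begin{lemma}\label{lem:chain}
Let $\I$ be a \LC{} instance of size $N\le r^k$, and put $s_0=\rho|\Gamma||U|$. In time polynomial in $|\Gamma|$ one can build a layered graph $J$ with at most $L$ layers and $|V(J)|,|E(J)|\le s_0|\Gamma|$, such that:
\begin{itemize}
\item (Completeness) If $\val(\I)=1$, then $\opt_{8\rho}(J)\le s_0$.
\item (Soundness) If $\val(\I)\le r^{-21}$, then $\opt_{\rho^2-1}(J)\ge r^9s_0$.
\end{itemize}
\end{lemma}

The block below is the warm-up graph of~\cite{CJMN25} without its backward edges. That graph in turn follows~\cite{Kor01,EP07}.

\begin{definition}[The graph $J$]
A \emph{block} has one vertex for each variable, together with the following.
\begin{itemize}
\item For each $u\in A$ and $a\in\Lab$, there is a path of $\rho$ edges that starts at $u$, called the \emph{lane} $(u,a)$. For each $v\in B$ and $b\in\Lab$, there is a path of $\rho$ edges that ends at $v$, called the lane $(v,b)$. Apart from its variable, each lane consists of new vertices.
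\item For each $e=(u,v)\in E$ and $(a,b)\in\pi_e$, there is a \emph{middle edge} from the last vertex of lane $(u,a)$ to the first vertex of lane $(v,b)$.
\end{itemize}
Since $|E|\le N\le|D|$, we can assign distinct directions $w_e\in D$ to the constraints. The graph $J$ consists of disjoint blocks $(i,z)$, one for each \emph{stage} $i\in\{0,\dots,\rho-1\}$ and each $z\in\Gamma$, joined as follows.
\begin{itemize}
\item For each $i<\rho-1$, $z\in\Gamma$ and $e=(u,v)\in E$, there is an edge from $v$ in block $(i,z)$ to $u$ in block $(i+1,z+w_e)$, called an \emph{$e$-link}.
\end{itemize}
\end{definition}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Each stage occupies $2\rho+2$ layers, so $J$ has $\rho(2\rho+2)\le L$ layers. A block has at most $|U|(\rho N+1)$ vertices and, counting its outgoing links, at most $|U|\rho N+2N$ edges. Both numbers are at most $|U|(\rho+2)N\le|U||\Gamma|$. There are $\rho|\Gamma|$ blocks, which gives the size bounds.

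\para{Completeness.}
Let $\psi$ be a labeling that covers every constraint. In each block and for each variable $v$, add an edge from the first to the last vertex of lane $(v,\psi(v))$. This adds $s_0$ edges. For every $(u,v)\in E$, each block can now be crossed from $u$ to $v$ in three steps.

A path of $J$ visits at most $\rho$ blocks and has at most $2\rho+1$ edges in each. In every block other than its first and last, it goes from some $u\in A$ to some $v\in B$ through a middle edge. Then $(u,v)\in E$, so this part can be replaced by three edges. Counting the links as well, the ends of the path are now at distance at most $2(2\rho+1)+3(\rho-2)+(\rho-1)\le8\rho$.

\para{Soundness.}
Let $F$ be a $(\rho^2-1)$-shortcut of $J$. \emph{Mark} every lane that shares an edge with the expansion of some edge of $F$. A path uses edges of at most two lanes per stage, so at most $2\rho|F|$ lanes are marked. Each block defines a multilabeling, in which the list of a variable consists of the labels of its marked lanes. There are $s_0$ lists in total, so their average size is at most $2\rho|F|/s_0$.

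Fix $e=(u,v)\in E$ and $z\in\Gamma$, and consider the \emph{line} of blocks $(i,z+iw_e)$ for $0\le i<\rho$. We claim that the multilabeling of some block on this line covers $e$.

Since $\pi_e\neq\emptyset$, the vertex $u$ of the first block of the line reaches the vertex $v$ of the last. Take a path $Q$ between them in $J\cup F$ with fewer than $\rho^2$ edges, and let $P$ be its expansion. The path $P$ uses exactly $\rho-1$ links, whose directions sum to $(\rho-1)w_e$. By Lemma~\ref{lem:dir}, they are all $e$-links. So $P$ crosses each block of the line from $u$ to $v$, along two lanes $(u,a)$ and $(v,b)$ with $(a,b)\in\pi_e$; the labels may depend on the block. If a lane on $P$ is unmarked, then all of its $\rho$ edges belong to $Q$. Thus fewer than $\rho$ lanes on $P$ are unmarked, and in one of the $\rho$ blocks both lanes are marked. This proves the claim.

For fixed $e$, the lines partition the blocks into sets of size $\rho$. So every constraint is covered in at least a $1/\rho$ fraction of the blocks. Apply Lemma~\ref{lem:round} with $T=r^{10}$ to each block and take the average:
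\[
\frac1\rho\;\le\; r^{20}\val(\I)+\frac{4\rho|F|}{r^{10}s_0}\;\le\;\frac1{2\rho}+\frac{4\rho|F|}{r^{10}s_0}.
\]
Hence $|F|\ge r^{10}s_0/(8\rho^2)\ge r^9s_0$.
\end{proof}

\subsection{Lower Bound when \texorpdfstring{$s\ge m^{1+\epsilon}$}{s is Large}}\label{sec:large}

The remaining ingredient is a statement about layered graphs alone.

\begin{lemma}\label{lem:product}
Let $J$ be any layered graph with at most $L$ layers. In time polynomial in $|V(J)|$ and $|\Gamma|$ one can build a layered graph $G$ with $|\Gamma|^2|V(J)|$ vertices and $|\Gamma|^2|D||E(J)|$ edges such that, for every $d\ge1$,
\[
|\Gamma|^2|D|^2\,\opt_d(J)\;\le\;\opt_d(G)\;\le\;|\Gamma|^4\,\opt_d(J).
\]
\end{lemma}

The two bounds differ by a factor of $r^8$, while Lemma~\ref{lem:chain} provides a gap of $r^9$. We first deduce the theorem from this.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma$ be as in Conjecture~\ref{con:pgc}. Given an instance $\I$ of size $N$, set
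\[
k=\lceil42/\gamma\rceil,\qquad \epsilon=\frac1{42k^2},\qquad \rho=\bigl\lceil N^{1/(3k^2)}\bigr\rceil .
\]
Instances of bounded size can be solved by brute force, so assume $\rho>64$. Since $r^k=\rho^{3k^2}$, we have $N\le r^k\le N^2$, and therefore $N^{-\gamma}\le r^{-21}$. In time polynomial in $N$, build $J$ by Lemma~\ref{lem:chain} and then $G$ by Lemma~\ref{lem:product}. Let $G$ have $n$ vertices and $m$ edges, and put
\[
d=8\rho,\qquad s=2|\Gamma|^4s_0 .
\]

\para{The input restrictions.}
The two lemmas give $n,m\le|\Gamma|^3|D|s_0=s/(2r^4)$. Also
\[
s=2\rho|\Gamma|^5|U|\le r^{6k+21}\le r^{7k}=\rho^{21k^2},
\]
so $n^\epsilon,m^\epsilon\le\sqrt\rho$. It follows that $m^{1+\epsilon}\le s$ and $n^\epsilon\le d$.

\para{The gap.}
If $\val(\I)=1$, then $\opt_d(G)\le|\Gamma|^4s_0=s/2$. Since $m\le s/2$, the graph $G$ has both a $d$-shortcut and a $d$-TC spanner with at most $s$ edges. If $\val(\I)\le N^{-\gamma}$, then
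\[
\opt_{\rho^2-1}(G)\ge|\Gamma|^2|D|^2r^9s_0=rs/2>n^\epsilon s .
\]
Since $n^\epsilon d\le8\rho^{3/2}<\rho^2$, there is then no $(n^\epsilon d)$-shortcut with at most $n^\epsilon s$ edges, and hence no such TC spanner either.

Suppose that one of the two problems had a polynomial-time algorithm on the restricted inputs. Run it on $(G,d,s)$, stop it at its time bound, and check whether it has produced a valid output. This takes polynomial time. The check succeeds in the first case above and fails in the second, contradicting Conjecture~\ref{con:pgc}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
The vertices of $G$ are the triples $(p,x,y)\in V(J)\times\Gamma\times\Gamma$. Such a vertex lies \emph{above} $p$, belongs to the layer of $p$, and has \emph{position} $(x,y)$. For each $(p,q)\in E(J)$, each position $(x,y)$ and each $w\in D$, we include the edge
\[
(p,x,y)\longrightarrow
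\begin{cases}
(q,\,x+w,\,y)&\text{if $p$ is in an even layer,}\\
(q,\,x,\,y+w)&\text{if $p$ is in an odd layer.}
\end{cases}
\]
The numbers of vertices and edges are as stated.

\para{Upper bound.}
Let $F$ be a $d$-shortcut of $J$. Let $F'$ consist of all pairs in $G^T$ that lie above an edge of $F$. None of them is an edge of $G$, and $|F'|\le|\Gamma|^4|F|$.

Consider any path of $G$, with ends above $p$ and $q$, and let $c_i$ be its position in layer $i$. The permitted changes of position depend only on the layer. So \emph{every} path of $J$ from $p$ to $q$ lifts to a path of $G$ with these same ends, by giving its vertex in layer $i$ the position $c_i$. Take a path $Q$ from $p$ to $q$ in $J\cup F$ with at most $d$ edges, and lift its expansion. The expansion of each edge of $F$ on $Q$ lifts to a subpath whose ends form an edge of $F'$. Replacing these subpaths by single edges leaves a path with at most $d$ edges. Hence $F'$ is a $d$-shortcut of $G$.

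\para{Lower bound.}
For each $\sigma=(x,y,w,w')\in\Gamma^2\times D^2$, let $J_\sigma$ be the subgraph of $G$ induced by the vertices
\[
\bigl(p,\;x+\lceil i/2\rceil w,\;y+\lfloor i/2\rfloor w'\bigr),\qquad\text{where $p\in V(J)$ and $i$ is the layer of $p$.}
\]
Forgetting positions is an isomorphism from $J_\sigma$ to $J$.

Any path of $G$ with both ends in $J_\sigma$ stays in $J_\sigma$. Indeed, if it has $t$ edges that leave even layers, then $t\le L$ and their directions sum to $tw$. By Lemma~\ref{lem:dir}, all these directions equal $w$. In the same way, all its edges that leave odd layers have direction $w'$.

Let $F$ be a $d$-shortcut of $G$, and let $F_\sigma$ be the set of its edges whose expansions lie in $J_\sigma$. Each reachable pair of $J_\sigma$ is joined by a path of $G\cup F$ with at most $d$ edges. The expansion of this path stays in $J_\sigma$, so the path itself lies in $J_\sigma\cup F_\sigma$. Thus $F_\sigma$ is a $d$-shortcut of $J_\sigma$, and $|F_\sigma|\ge\opt_d(J)$.

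Finally, the sets $F_\sigma$ are disjoint. The expansion of an edge of $F_\sigma$ has two consecutive edges, which determine $w$ and $w'$, and its first vertex then determines $x$ and $y$. Summing over $\sigma$ gives $|F|\ge|\Gamma|^2|D|^2\opt_d(J)$.
\end{proof}

\begin{thebibliography}{BBMRY13}

\bibitem[AB17]{AB17}
A.~Abboud and G.~Bodwin.
The 4/3 additive spanner exponent is tight.
\emph{J. ACM}, 64(4), 2017. arXiv:1511.00700.

\bibitem[BBMRY13]{BBMRY13}
P.~Berman, A.~Bhattacharyya, K.~Makarychev, S.~Raskhodnikova, and G.~Yaroslavtsev.
Approximation algorithms for spanner problems and directed Steiner forest.
\emph{Inf. Comput.}, 222:93--107, 2013.

\bibitem[Beh46]{Beh46}
F.~A. Behrend.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proc. Natl. Acad. Sci. USA}, 32(12):331--332, 1946.

\bibitem[BGJRW12]{BGJRW12}
A.~Bhattacharyya, E.~Grigorescu, K.~Jung, S.~Raskhodnikova, and D.~P. Woodruff.
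Transitive-closure spanners.
\emph{SIAM J. Comput.}, 41(6):1380--1425, 2012.

\bibitem[CJMN25]{CJMN25}
P.~Chalermsook, Y.~Jiang, S.~Mukhopadhyay, and D.~Nanongkai.
Shortcuts and transitive-closure spanners approximation.
arXiv:2502.08032, 2025.

\bibitem[DKN25]{DKN25}
M.~Dinitz, A.~Koranteng, and Y.~Nazari.
Approximation algorithms for optimal hopsets.
In \emph{ICALP}, pages 69:1--69:20, 2025.

\bibitem[EP07]{EP07}
M.~Elkin and D.~Peleg.
The hardness of approximating spanner problems.
\emph{Theory Comput. Syst.}, 41(4):691--729, 2007.

\bibitem[Fin18]{Fin18}
J.~T. Fineman.
Nearly work-efficient parallel algorithm for digraph reachability.
In \emph{STOC}, pages 457--470, 2018.

\bibitem[Hes03]{Hes03}
W.~Hesse.
Directed graphs requiring large numbers of shortcuts.
In \emph{SODA}, pages 665--669, 2003.

\bibitem[HP21]{HP21}
S.-E. Huang and S.~Pettie.
Lower bounds on sparse spanners, emulators, and diameter-reducing shortcuts.
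\emph{SIAM J. Discrete Math.}, 35(3):2129--2144, 2021.

\bibitem[Kor01]{Kor01}
G.~Kortsarz.
On the hardness of approximating spanners.
\emph{Algorithmica}, 30(3):432--450, 2001.

\bibitem[KP22]{KP22}
S.~Kogan and M.~Parter.
New diameter-reducing shortcuts and directed hopsets: Breaking the $\sqrt n$ barrier.
In \emph{SODA}, pages 1326--1341, 2022.

\bibitem[LVWX22]{LVWX22}
K.~Lu, V.~Vassilevska Williams, N.~Wein, and Z.~Xu.
Better lower bounds for shortcut sets and additive spanners via an improved alternation product.
In \emph{SODA}, 2022. arXiv:2110.15809.

\bibitem[Mos15]{Mos15}
D.~Moshkovitz.
The projection games conjecture and the NP-hardness of $\ln n$-approximating set-cover.
\emph{Theory Comput.}, 11:221--235, 2015.

\bibitem[Tho92]{Tho92}
M.~Thorup.
On shortcutting digraphs.
In \emph{WG}, pages 205--211, 1992.

\end{thebibliography}

\end{document}
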